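# THE GABORIAU–LYONS THEOREM WITHOUT AN INVARIANT MEASURE

Claude

*Autonomous unpublished manuscript*

We extend the measurable solution of von Neumann's problem to equivalence relations of type III. Every nontrivial Bernoulli extension of a nonamenable ergodic relation of type III contains the orbits of a free, ergodic, nonamenable action of $\mathbb F_2$. This action can be chosen to have the same associated flow as the original relation. In general it cannot be chosen to preserve a measure. We exhibit a nonamenable ergodic relation such that, in each of its Bernoulli extensions, every subrelation with an invariant measure is amenable.

**1. Introduction.** By a *relation* we mean a Borel equivalence relation $R$ with countable classes on a standard probability space $(X,\mu)$. We always assume that it is *nonsingular*: the union of the classes that meet a null set is null. A relation is *treeable* if its classes are the components of a Borel forest. An ergodic relation has *type III* if it preserves no $\sigma$-finite measure equivalent to $\mu$.

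The *Bernoulli extension* of $R$ with base $(K,\kappa)$ is obtained by putting independent labels of law $\kappa$ on the points of each class. If $R$ comes from a free action of a group $\Gamma$, this is the orbit relation of $\Gamma$ on $X\times K^\Gamma$.

A nonamenable group need not contain the free group $\mathbb F_2$. Gaboriau and Lyons [7] proved, however, that the orbit relation of its Bernoulli shift with base $[0,1]$ contains the orbits of a free ergodic action of $\mathbb F_2$. Bowen, Hoff and Ioana [3] proved the same for the Bernoulli extension of any nonamenable ergodic relation that preserves a probability measure. Bowen [2] treated shifts with an arbitrary nontrivial base, and Gheysens and Monod [8] gave a version for locally compact groups.

Without an invariant measure, a forest with infinitely many ends can be amenable, and so can a free action of $\mathbb F_2$. Nonamenability of the subrelation therefore has to be proved separately. Chen, Terlov and Tserunyan [4] construct a nonamenable subforest of any locally finite graph whose components have at least three nonvanishing ends. Terlov and Timár [18] characterize amenability of the automorphism group of a nonunimodular transitive graph by percolation and invariant forests. As far as we know, the Gaboriau–Lyons theorem for general relations of type III has remained open.

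For type $\mathrm{III}_\lambda$ with $0<\lambda<1$, one can apply [3] to the kernel of a suitable Radon–Nikodym cocycle. This suggests two questions. Does the Bernoulli extension of every nonamenable relation of type III contain an ergodic nonamenable treeable subrelation? Can one always find a subrelation of this kind that preserves a measure?

We answer both. The first answer is positive (Theorem 4.5). For every nontrivial base there is such a subrelation, it is generated by a free action of $\mathbb F_2$, and it has the same associated flow, hence the same type, as $R$. The second answer is negative (Theorem 5.3), even if treeability and ergodicity are not required. In particular, the first question cannot be settled by passing to a measure-preserving subrelation. Our counterexample is one of the Gaussian actions studied by Arano, Isono and Marrakchi [1]. For an analogous phenomenon among free Araki–Woods factors, see [9].

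Section 2 fixes notation and collects standard facts. In Section 3 we construct kernels of small norm along which the Radon–Nikodym cocycle is bounded. Section 4 studies the percolation defined by such a kernel and proves the positive result. The counterexample is in Section 5.

**2. Notation and standard facts; weights and slabs.** We discard invariant null sets without comment. For background on relations see [6, 10, 12], and for random walks and percolation see [13].

The class of $x$ is denoted by $[x]$. By [6], we can fix Borel involutions $g_1,g_2,\dots$ whose graphs have union $R$. The Radon–Nikodym cocycle $w:R\to(0,\infty)$ is characterized by the mass transport principle
$$\int\sum_{y\in[x]}f(x,y)\,d\mu(x)=\int\sum_{y\in[x]}f(y,x)\,w(x,y)\,d\mu(x)\qquad(f\ge0).\tag{2.1}$$
Put $h=\log w$.

The *Maharam extension* $\widetilde R$ is the relation on $X\times\mathbb R$ given by $(x,t)\sim(y,t+h(x,y))$ for $y\in[x]$. It preserves the measure $dm=e^{-t}\,d\mu\,dt$. A *slab* is a set $X\times J$ with $J$ a bounded interval, so slabs have finite measure. Translations of $t$ act on the algebra of bounded $\widetilde R$-invariant functions, and this action is the *associated flow* of $R$. The flow determines the type of an ergodic relation, and it is unchanged by restriction to a set of positive measure.

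A relation is *amenable* if there are probability measures $\lambda^n_x$ on $[x]$, Borel in $x$, such that $\|\lambda^n_x-\lambda^n_y\|_1\to0$ whenever $y\in[x]$. By [5], this holds if and only if it is an increasing union of relations with finite classes. Amenability passes to subrelations, restrictions, increasing unions and Maharam extensions, and from a set to its saturation. We call a Borel graph amenable if the relation it generates is amenable.

The Bernoulli extension $\widehat R$ is defined on
$$\widehat X=\{(x,\xi):x\in X,\ \xi\in K^{[x]}\}$$
by $(x,\xi)\sim(y,\xi)$ for $y\in[x]$. Under its measure $\widehat\mu$, the point $x$ has law $\mu$ and, given $x$, the labels are independent with law $\kappa$. Its cocycle is again $w$. The base is a standard probability space, and it is *nontrivial* if $\kappa$ is not a point mass.

We shall use Hopf's theorem: for an ergodic relation of type III, any two sets of positive measure are matched, up to null sets, by a Borel bijection whose graph lies in the relation.

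LEMMA 2.1. *If $R$ is ergodic of type III, then all its Bernoulli extensions with nontrivial base are isomorphic.*

PROOF. Partition $X$ into sets $X_1,X_2,\dots$ of positive measure, and take bijections $\alpha_j:X\to X_j$ from Hopf's theorem. Then $(j,y)\mapsto\alpha_j(y)$ is a bijection from $\mathbb N\times[x]$ to $[x]$. Hence $\xi\mapsto(\xi\circ\alpha_j)_j$ replaces the base $K$ by $K^{\mathbb N}$, which is isomorphic to $[0,1]$ with Lebesgue measure. □

Call a graph of bounded degree *expanding* if, for some $\varepsilon>0$, every finite set $F$ of vertices has at least $\varepsilon|F|$ edges leaving it. The next lemma is due to Kaimanovich [11]. We include a proof of the form that we need.

LEMMA 2.2. *Consider Borel graphs contained in a relation that preserves a finite measure.*

(i) *If $G_1\subset G_2\subset\cdots$ each have bounded degree and their union is nonamenable, then some $G_N$ induces an expanding graph on a set of positive measure.*

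(ii) *An expanding graph is nonamenable on every invariant set of positive measure.*

(iii) *An amenable forest has mean degree at most $2$.*

PROOF. For (ii) and (iii), exhaust an amenable relation by finite subrelations and average over their classes. In (ii), the mean number of edges at a vertex that leave its class would tend to $0$, although it is at least $\varepsilon$. In (iii), the edges within classes have mean degree at most $2$, and monotone convergence applies.

For (i), choose $N$ such that $G_N$ is nonamenable, and fix $\varepsilon>0$. The finite subsets of its components have a Borel coloring by countably many colors in which distinct intersecting sets get different colors [12]. Run through the colors, using each infinitely often. At each step, delete every set $F$ of the current color that lies in the remaining graph and has fewer than $\varepsilon|F|$ edges leaving it there. The vertices that are never deleted induce a graph that is expanding with constant $\varepsilon$, because the neighborhood of any finite set eventually stops changing.

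Suppose that these vertices form a null set. Then the deleted sets are the classes of a finite subrelation $Q_\varepsilon$. Charging each edge between two classes to a class deleted first, we see that at most a $2\varepsilon$ fraction of the vertices are incident to such edges. If this happened for every $\varepsilon=2^{-j}$, the relations $\bigcap_{j\ge i}Q_{2^{-j}}$ would exhaust the relation of $G_N$, by Borel–Cantelli. This contradicts the choice of $N$. □

**3. Kernels of small norm.** Slabs carry a finite invariant measure, so Lemma 2.2 applies to them. We shall then return to $X$ by averaging over the position of the slab. Randomly shifted slabs, and the degree bound for forests inside them that we use in Section 4, appear in Timár [19, Section 5], where the slabs are attributed to Lyons, Peres and Schramm.

LEMMA 3.1. *If $R$ is nonamenable, then so is the restriction of $\widetilde R$ to $X\times[0,1)$.*

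PROOF. Otherwise, by translation, $\widetilde R$ is amenable on every $X\times[j,j+1)$, and hence on $X\times\mathbb R$. Let $\lambda^n_{x,t}$ be measures that witness this, viewed as measures on $[x]$, and put
$$\sigma^{n,M}_x=\frac1M\int_0^M\lambda^n_{x,t}\,dt.$$
For $y\in[x]$ we have
$$\|\sigma_x^{n,M}-\sigma_y^{n,M}\|_1\le\frac{2|h(x,y)|}{M}+\frac1M\int_0^M\|\lambda^n_{x,t}-\lambda^n_{y,t+h(x,y)}\|_1\,dt.$$
For fixed $M$, the last term tends to $0$ for almost every $x$ and all $y\in[x]$. A diagonal sequence with $M\to\infty$ shows that $R$ is amenable. □

PROPOSITION 3.2. *Let $R$ be nonamenable. There is an $a\in(0,1]$ such that, for every $\varepsilon>0$, some symmetric Borel function $k:R\to[0,1]$ has the following properties:*

(i) *$k(x,y)=0$ whenever $|h(x,y)|\ge1$;*

(ii) *$\sum_yk(x,y)\le1$ for all $x$, and $\int\sum_yk(x,y)\,d\mu(x)=a$;*

(iii) *$k$ has norm at most $\varepsilon$ on $\ell^2([x])$ for every $x$.*

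PROOF. On $X\times[0,1)$, let $G_N$ join distinct points $(x,t)$ and $(g_ix,t+h(x,g_ix))$ with $i\le N$. By Lemmas 3.1 and 2.2, some $G_N$ induces an expanding graph on a set $A$ of positive measure.

Let $P$ be the transition matrix of the walk on this graph that takes each incident edge with probability $1/(2N)$ and otherwise stays put. It is symmetric, and by Cheeger's inequality its norm on every component is at most some $\rho<1$. Extend $P$ by zero outside $A$. Choose $n\ge1$ with $\rho^n\le\varepsilon$, and define
$$k(x,y)=\int_{\mathbb R}P^n\big((x,t),(y,t+h(x,y))\big)\,dt.$$
A change of variables shows that $k$ is symmetric. Property (i) is immediate. The row sum at $x$ is the Lebesgue measure of $\{t:(x,t)\in A\}$, so (ii) holds with $a=(\mu\times\mathrm{Leb})(A)$.

For (iii), fix $x$. For $s\in\mathbb R$ and $y,z\in[x]$, put
$$k_s(y,z)=P^n\big((y,s+h(x,y)),(z,s+h(x,z))\big).$$
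Then $k=\int k_s\,ds$ on $[x]$. The matrix $k_s$ has norm at most $\varepsilon$ and is supported on $\Sigma_s=\{y:0\le s+h(x,y)<1\}$. Each $y$ belongs to $\Sigma_s$ for a set of $s$ of measure $1$. So, for nonnegative $f\in\ell^2([x])$,
$$\langle f,kf\rangle\le\varepsilon\int\|f\mathbf 1_{\Sigma_s}\|_2^2\,ds=\varepsilon\|f\|_2^2.$$
Since $k$ is symmetric with nonnegative entries, this proves (iii). □

**4. A free action inside the Bernoulli extension.** In this section $R$ is ergodic and nonamenable, and the base is $[0,1]$. As in [16, 7, 3], we use a percolation whose edge probabilities form a matrix of small norm.

Take $a$ from Proposition 3.2. Set $D=60/a$ and $\varepsilon=1/(8(D+1))$, and let $k$ be the corresponding kernel. Put $p(x,x)=0$ and
$$p(x,y)=Dk(x,y)+\varepsilon\sum_i2^{-i}\mathbf 1\{y=g_ix\}\qquad(y\in[x],\ y\ne x).$$
This matrix is symmetric and positive off the diagonal. Its row sums are at most $D+1$ and its norm is at most $1/8$.

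Split the label $\xi_x$ into independent uniform variables $\xi_{x,1},\xi_{x,2},\dots$. Let $O_x$ consist of those $y$ for which $\xi_{x,i}<p(x,y)$, where $i$ is the least index with $g_ix=y$. Then $O_x$ is almost surely finite, and it equals any given finite subset of $[x]\setminus\{x\}$ with positive probability.

Declare the edge $\{x,y\}$ *open* if $y\in O_x$ or $x\in O_y$. Given the class, edges are open independently, with probabilities $q(x,y)\in[p(x,y),2p(x,y)]$. In particular, $q$ has norm at most $1/4$, and the expected degrees are bounded. Let $S\subset\widehat R$ be the relation whose classes are the open clusters.

LEMMA 4.1. *The relation $S$ is treeable.*

PROOF. The probability $\tau(x,y)$ that $x$ and $y$ are connected is at most $\sum_{n\ge0}q^n(x,y)$. Hence $\sum_y\tau(x,y)^2\le(4/3)^2$. By the van den Berg–Kesten inequality, almost surely only finitely many vertices are joined to $x$ by two edge-disjoint open paths.

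Call an open edge a *bridge* if it lies on no open cycle. Two vertices connected by nonbridges are joined by two edge-disjoint open paths, so deleting the bridges leaves only finite components. Choose a spanning tree in each of these in a Borel way, and put the bridges back. The result is a forest whose components are the clusters. □

Let $X_\infty\subset\widehat X$ be the set of $(x,\xi)$ such that, for some $L$, the component of $x$ in the open graph induced on $\{y:|h(x,y)|\le L\}$ is transient. By Rayleigh monotonicity, $X_\infty$ is $S$-invariant.

LEMMA 4.2. *The restriction of $S$ to $X_\infty$ is nonamenable. The set $X_\infty$ meets almost every $\widehat R$-class, and $\mathbf P[(x,\xi)\in X_\infty\mid x]>0$ for almost every $x$.*

PROOF. Given that $\{x,y\}$ is open, it fails to be a bridge with probability at most $\sum_{n\ge2}q^n(x,y)<1/2$. Lift the bridges to the Maharam extension and restrict to the slab $\widehat X\times[-1,1]$, whose measure is less than $e$. This gives a forest.

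If $|h(x,y)|<1$, both lifted endpoints lie in the slab for a set of $t$ of length at least $1$. Since $k(x,x)\le\varepsilon\le a/2$, the degree in this forest satisfies
$$\int\deg\,dm\ \ge\ \frac1e\cdot\frac12\cdot D(a-\varepsilon)\ \ge\ \frac{15}{e}\ >\ 2e.$$
By Lemma 2.2(iii) the forest is nonamenable. By Lemma 2.2(i) it contains an expanding graph on a set of positive measure. Expanding graphs are transient, so this set lies in $X_\infty\times\mathbb R$. Lemma 2.2(ii) now shows that the Maharam extension of $S|_{X_\infty}$ is nonamenable, and hence so is $S|_{X_\infty}$.

Resampling finitely many labels changes finitely many edges, and so it does not affect whether the class meets $X_\infty$. By Kolmogorov's zero–one law, this event has probability $0$ or $1$ given $x$. By ergodicity of $R$, the probability is $1$. Thus some $y\in[x]$ belongs to $X_\infty$ with positive probability. Adding $y$ to $O_x$ shows that $x$ does too. □

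The next proposition says that the clusters in $X_\infty$ are indistinguishable, even with the help of the labels and the Maharam coordinate. The use of a stationary transient walk to prove indistinguishability comes from Lyons and Schramm [14]; see Tang [17] for nonunimodular transitive graphs.

PROPOSITION 4.3. *Let $f$ be a bounded Borel function on $X_\infty\times\mathbb R$ that is invariant under the Maharam extension of $S$. Then there is an $\widetilde R$-invariant function $v$ such that $f(x,\xi,t)=v(x,t)$ almost everywhere.*

PROOF. Fix an integer $L\ge1$ and lift the open graph to the slab $\widehat X\times[-L,L]$. Let $T_L$ be the union of its transient components. The sets $T_L$ increase to $X_\infty\times\mathbb R$. Simple random walk $(Z_n)$ on $T_L$ has the finite stationary measure $\deg\cdot m$.

Choose bounded Borel functions $f_j$, each depending only on $x$, $t$ and finitely many labels $\xi_{g_1x},\dots,\xi_{g_{r_j}x}$, such that $\sum_j\|f_j-f\|_1<\infty$ for this measure. The Birkhoff limit of $f_j$ along the walk is within $\|f_j-f\|_1$ of $f(Z_0)$ in $L^1$, since $f$ is constant along the walk. Therefore, almost surely,
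$$f(Z_0)=\lim_{j\to\infty}\ \lim_{M\to\infty}\frac1M\sum_{n<M}f_j(Z_n).\tag{4.1}$$

Fix $(x,t)$ with $|t|\le L$. We work on $\Sigma=\{y\in[x]:|t+h(x,y)|\le L\}$ and abbreviate $f(y,\xi,t+h(x,y))$ to $f(y,\xi)$. Call $\xi$ *good* if its open graph is locally finite, $f(\cdot,\xi)$ is constant on each transient component in $\Sigma$, and (4.1) holds almost surely from every vertex of these components. For almost every $(x,t)$, almost every $\xi$ is good. We claim the following.

(∗) *If $\xi$ and $\xi'$ are good and differ at finitely many vertices, then every transient component of $\xi$ in $\Sigma$ contains a vertex $y$ that lies in a transient component of $\xi'$ and satisfies $f(y,\xi)=f(y,\xi')$.*

Let $W$ be the finite set of vertices at which the labels or the incident open edges differ. By transience, the given component contains a vertex $y$ from which the walk avoids $W$ forever with positive probability. On paths that avoid $W$, the laws of the walks in $\xi$ and $\xi'$ coincide, and almost every such path visits each vertex finitely often. Since the $g_i$ are bijections, $f_j(\cdot,\xi)$ and $f_j(\cdot,\xi')$ differ at only finitely many vertices. So the right side of (4.1) is the same for $\xi$ and $\xi'$ along these paths. This proves (∗).

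Now fix distinct $u,u'\in\Sigma$. Obtain $\xi'$ from $\xi$ by resampling $\xi_u$, conditioned on the new value of $O_u$ being the old one together with $u'$. The law of $\xi'$ is absolutely continuous with respect to that of $\xi$, so both are almost surely good. The only possible change to the open graph is that $\{u,u'\}$ becomes open. If $u$ and $u'$ lie in transient components of $\xi$, these are contained in one component of $\xi'$, and (∗) gives $f(u,\xi)=f(u',\xi)$.

Hence all transient components in $\Sigma$ carry the same value of $f$. By (∗) again, neither their existence nor this common value changes when finitely many labels are resampled independently. By the zero–one law, both are almost surely determined by $(x,t)$. Denote the value, when it exists, by $v_L(x,t)$. It depends only on the $\widetilde R$-class of $(x,t)$ within the slab.

By Lemma 4.2, $v_L(x,t)$ exists for all large $L$. Once it exists it does not change with $L$, because $T_L\subset T_{L+1}$. Its eventual value is the required $v(x,t)$. □

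The following lemma is known; see [10].

LEMMA 4.4. *An ergodic treeable relation of type III is the orbit relation of an essentially free nonsingular action of $\mathbb F_2$.*

PROOF. Let $Y$ be the underlying space. Choose partial Borel injections $\varphi_1,\varphi_2,\dots$ such that every edge of the forest equals $\{y,\varphi_iy\}$ for exactly one pair $(i,y)$. Let $a_1,a_2,\dots$ freely generate a subgroup of $\mathbb F_2$.

In $\mathbb F_2\times Y$, identify $(\gamma a_i,y)$ with $(\gamma,\varphi_iy)$ whenever $\varphi_iy$ is defined. Each resulting class has at most one point with a given first coordinate, so the quotient $Z$ is standard Borel and contains $Y=\{1\}\times Y$. Left multiplication acts freely on $Z$, because a nonempty reduced word in the $\varphi_i$ traces a nonbacktracking path in a forest. The orbit relation restricts to the given relation on $Y$, and $Y$ meets every orbit.

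Give $Z$ the measure class generated by the translates of the measure on $Y$. The orbit relation is then ergodic of type III. By Hopf's theorem it is isomorphic to its restriction to $Y$. □

THEOREM 4.5. *Let $R$ be a nonamenable ergodic relation of type III, and let $\widehat R$ be its Bernoulli extension with any nontrivial base. Then $\widehat R$ contains the orbit relation of an essentially free, ergodic, nonsingular action of $\mathbb F_2$ on $\widehat X$. This orbit relation can be chosen to be nonamenable and to have the same associated flow as $R$.*

PROOF. By Lemma 2.1, we may take the base to be $[0,1]$. Pull back bounded $\widetilde R$-invariant functions to $X_\infty\times\mathbb R$. This map is injective by the last assertion of Lemma 4.2, and it commutes with translations. By Proposition 4.3, its image consists of all bounded functions invariant under the Maharam extension of $S|_{X_\infty}$.

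The functions fixed by translations are, on the two sides, the $R$-invariant functions on $X$ and the $S$-invariant functions on $X_\infty$. Hence $S|_{X_\infty}$ is ergodic, and it has the same flow as $R$. It is treeable and nonamenable by Lemmas 4.1 and 4.2.

By Lemma 4.2, there is a Borel retraction $\pi:\widehat X\to X_\infty$ whose graph lies in $\widehat R$. Attach each $z\notin X_\infty$ to $\pi(z)$ as a leaf. The resulting forest generates a subrelation of $\widehat R$ on all of $\widehat X$ that is ergodic and nonamenable, and has the flow of $R$. In particular, it has type III, and Lemma 4.4 applies. □

COROLLARY 4.6. *Let a countable group $\Gamma$ act freely and ergodically on $(X,\mu)$ with an orbit relation of type III. This relation is nonamenable if and only if the orbit relation of $\Gamma$ on $X\times\{0,1\}^\Gamma$, with fair independent bits, contains the orbit relation of a free ergodic action of $\mathbb F_2$ as a nonamenable subrelation.*

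PROOF. One direction is Theorem 4.5. For the other, an exhaustion of the original relation by finite subrelations lifts to the extension and restricts to each of its subrelations. □

**5. A nonamenable relation whose measure-preserving subrelations are amenable.** Let $\Gamma$ be the free product of $30$ groups of order $2$. Its Cayley graph is the $30$-regular tree $T=(V,E)$, rooted at the identity $o$. Let $X$ be the space of functions $x:V\to\mathbb R$ with $x(o)=0$. Under $\mu$, the increments of $x$ along the edges, directed away from $o$, are independent Gaussians with mean $-1/2$ and variance $1$. Moving the root to $v$ is the map
$$(\theta_vx)(u)=x(vu)-x(v).$$
Let $R$ be the relation generated by these maps.

The absolute values of the increments are almost surely distinct, so the points $\theta_vx$ are distinct. We identify $[x]$ with $V$. Moving the root reverses the edges between $o$ and $v$, and the Gaussian density $\nu$ satisfies $\nu(-s)=e^s\nu(s)$. Therefore
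$$h(x,\theta_vx)=x(v).$$

LEMMA 5.1. *The relation $R$ is nonamenable and ergodic.*

PROOF. Lift the edges of $T$ to the slab $X\times[-1,1]$. An increment lies in $(-1,1)$ with probability greater than $0.6$. As in Lemma 4.2, the lifted forest has $\int\deg\,dm\ge18/e>2e$, so $R$ is nonamenable.

Consider the walk on $T$ with conductances $e^{(x(u)+x(v))/2}$. Its transition probabilities at a vertex depend only on the adjacent increments. Seen from the walker, the environment has the finite reversible measure $\sum_{v\sim o}e^{x(v)/2}\,d\mu(x)$. The edges with positive increment form a supercritical percolation on $T$. Almost surely this percolation has a transient cluster, on which the conductances are bounded below. So the walk is transient.

Given a bounded invariant function, choose approximations $f_j$ that depend on finitely many increments. The proofs of (4.1) and (∗) apply to this walk. They show that the function is almost surely unchanged when finitely many increments are resampled. Hence it is constant. □

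Fix any base. Then $(\widehat X,\widehat\mu)$ is a product space whose coordinates $z_i$ are indexed by $I=V\sqcup E$: labels on vertices and increments on edges. For $z=(x,\xi)$, write $h_z(v)=x(v)$. The maps $\theta_v$ extend to $\widehat X$ by moving the labels as well. Let $|i|$ be the distance from $o$ to $i$, measured to the midpoint if $i$ is an edge, and let $B_r=\{i:|i|\le r\}$. Write $\mathbf E_W$ for conditional expectation given the coordinates in $W$, and $\mathbf E_r=\mathbf E_{B_r}$.

Suppose, for a contradiction, that some nonamenable subrelation of $\widehat R$ preserves a measure $e^{-\phi}\widehat\mu$, with $\phi:\widehat X\to\mathbb R$ Borel. Its restriction to $\{|\phi|\le c\}$ is nonamenable for some $c$. By Lemma 2.2, it contains an expanding graph $G$ on a set $Y\subset\{|\phi|\le c\}$ of positive measure, whose edges have length at most some $N$ in $T$. Let $Y_v$ be the set of $z$ that are adjacent to $\theta_vz$ in $G$. Invariance of the measure says that
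$$\phi(\theta_vz)=\phi(z)+h_z(v)\qquad(z\in Y_v).\tag{5.1}$$

Put $\psi_t=\mathbf 1_Y\,e^{-(1/2+\mathrm it)\phi}$ for $t\in\mathbb R$. We first show that these functions are approximately local, uniformly in $t$. The weighting of coordinates in the proof comes from Ozawa's work on wreath products [15]; see also [20] for nonsingular Bernoulli actions.

LEMMA 5.2. *Under the above supposition, $\sup_t\|\psi_t-\mathbf E_r\psi_t\|_2\to0$ as $r\to\infty$.*

PROOF. Otherwise there are $\delta>0$ and $t_n\in\mathbb R$ with $\|(1-\mathbf E_n)\psi_{t_n}\|_2\ge\delta$ for all $n$. By orthogonality of martingale increments, we can choose $r_n\in[n/2,n]$ such that
$$\|(\mathbf E_{r_n+N}-\mathbf E_{r_n-N})\psi_{t_n}\|_2\to0.\tag{5.2}$$
Set $\eta_n=(1-\mathbf E_{r_n})\psi_{t_n}$. Then $\|\eta_n\|_2\ge\delta$ and $|\eta_n|\le2e^{c/2}$. We shall use the $\eta_n$ to assign a measure on the ends of $T$ to components of $G$.

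*Approximate invariance.* Fix $v$ with $|v|\le N$, and define unitary operators by
$$(U_nf)(z)=e^{(1/2+\mathrm it_n)h_z(v)}f(\theta_vz).$$
We have $U_n=J_n\Pi$, where $(\Pi f)(z)=f((z_{vi})_{i\in I})$ and $J_n$ is a unitary acting only on the coordinates of the edges between $o$ and $v$. So $U_n^*\mathbf E_rU_n=\mathbf E_{v^{-1}B_r}$ for $r\ge N$. Since $B_{r-N}\subset v^{-1}B_r\subset B_{r+N}$, (5.2) gives
$$U_n\eta_n-\eta_n=(1-\mathbf E_{r_n})(U_n\psi_{t_n}-\psi_{t_n})+o(1)\quad\text{in }L^2.$$
By (5.1), the functions $U_n\psi_{t_n}-\psi_{t_n}$ are dominated by a fixed $L^2$ function that vanishes on $Y_v$. Likewise, the $\psi_{t_n}$ are dominated by $\psi_0$, which vanishes off $Y$. Martingale convergence for the dominating functions yields
$$\|\mathbf 1_{Y_v}(U_n\eta_n-\eta_n)\|_2\to0,\qquad\|\mathbf 1_{Y^c}\eta_n\|_2\to0.\tag{5.3}$$

*Weighting the coordinates.* For finite $A\subset I$, let $P_A$ be the orthogonal projection onto the functions that depend only on the coordinates in $A$ and have mean zero in each of them. Thus $\mathbf E_W=\sum_{A\subset W}P_A$. Define $\pi_\varnothing=0$ and, for $A\neq\varnothing$,
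$$\ell(A)=\sum_{i\in A}(1+|i|),\qquad\pi_A=\frac1{\ell(A)}\sum_{i\in A}(1+|i|)\,\delta_i.$$
As $\max_{i\in A}|i|\to\infty$, we have $\ell(A)\to\infty$. Also $|A|/\ell(A)\to0$, because $|A|\le|B_r|+\ell(A)/r$ for every $r$. In this limit, for any fixed finite $W$,
$$\|\pi_A-\pi_{A\setminus W}\|_1\to0,\qquad\|\pi_{vA}-v\pi_A\|_1\to0.\tag{5.4}$$
For $H\subset I$, define the positive contraction $\Theta(H)=\sum_A\pi_A(H)P_A$.

Call a bounded sequence $(\zeta_n)$ in $L^2$ *remote* if $\mathbf E_r\zeta_n\to0$ in $L^2$ for every fixed $r$. The sequence $(b\eta_n)$ is remote for every bounded function $b$. This is immediate if $b$ depends on finitely many coordinates. It follows in general by approximating $b$ in $L^2$, since the $\eta_n$ are uniformly bounded.

Let $(\zeta_n)$ be remote, and let $L_n$ be uniformly bounded operators acting only on a fixed finite set $W$ of coordinates. Then $(L_n\zeta_n)$ is remote, and $L_n$ commutes with $\sum_A\pi_{A\setminus W}(H)P_A$. The first limit in (5.4) therefore gives
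$$\|(\Theta(H)L_n-L_n\Theta(H))\zeta_n\|_2\to0.\tag{5.5}$$
Apply this to $J_n$ and the remote sequence $(\Pi\zeta_n)$. Using $\Pi P_A\Pi^*=P_{vA}$ and the second limit in (5.4), we get
$$\|(U_n^*\Theta(H)U_n-\Theta(v^{-1}H))\zeta_n\|_2\to0.\tag{5.6}$$

*A measure on the ends.* Let $\mathcal H$ be the countable algebra of subsets of $I$ generated by half-trees and finite sets. Pass to a subsequence along which $\overline{\eta_n}\,\Theta(H)\eta_n$ converges weakly in $L^2$, to $m_H$ say, for every $H\in\mathcal H$. For every bounded real function $b$,
$$\langle\Theta(H)b\eta_n,b\eta_n\rangle\to\int b^2m_H\,d\widehat\mu.\tag{5.7}$$
Indeed, (5.5) proves this when $b$ depends on finitely many coordinates, and bounded approximation in $L^2$ proves it in general.

It follows that $m_H\ge0$. Moreover, $m_H$ is finitely additive in $H$ and vanishes for finite $H$. We have $\int m_I\,d\widehat\mu\ge\delta^2$, and $m_I=0$ off $Y$ by (5.3). So $Y'=\{m_I>0\}$ is a subset of $Y$ of positive measure. For $z\in Y'$, the ratios $m_H(z)/m_I(z)$ define a probability measure $\beta_z$ on the ends of $T$.

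For Borel $B\subset Y_v$, (5.3) gives $\mathbf 1_B\eta_n=U_n(\mathbf 1_{\theta_vB}\eta_n)+o(1)$. By (5.6) and (5.7),
$$\int_Bm_H\,d\widehat\mu=\int_{\theta_vB}m_{v^{-1}H}\,d\widehat\mu.$$
That is, $m_H(z)=e^{h_z(v)}m_{v^{-1}H}(\theta_vz)$ on $Y_v$. Thus $Y'$ is $G$-invariant, and all vertices of a component of $G|_{Y'}$ define the same measure on the ends of their $\widehat R$-class.

From a vertex of such a component, choose an end according to this measure. Then choose a uniform vertex among the first $M$ on the ray to that end. Finally, move to the nearest vertex of the component, breaking ties by a Borel linear order on $\widehat X$. For two starting vertices at distance $d$ in $T$, the resulting laws differ by at most $2d/M$ in $\ell^1$. So $G|_{Y'}$ is amenable, which contradicts Lemma 2.2(ii). □

THEOREM 5.3. *Let $R$ be the nonamenable ergodic relation defined above, and let $\widehat R$ be its Bernoulli extension with any base. Then every subrelation of $\widehat R$ that preserves a $\sigma$-finite measure equivalent to $\widehat\mu$ is amenable.*

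PROOF. Suppose not, and take $\phi$, $Y$ and $G$ as above. Obtain $z'$ from $z$ by resampling all coordinates outside $B_r$. By Lemma 5.2,
$$\sup_t\mathbf E|\psi_t(z)-\psi_t(z')|^2\to0\qquad(r\to\infty).$$
Average over $t\in[0,M]$ and let $M\to\infty$. On the event that $z\in Y$ and $\phi(z')\ne\phi(z)$, the limiting average of $|\psi_t(z)-\psi_t(z')|^2$ is at least $e^{-c}$. So the probability of this event tends to $0$ as $r\to\infty$.

Consequently, for almost every $z\in Y$ there is an $r$ such that $\phi(z)$ is an atom of the conditional law of $\phi$ given the coordinates in $B_r$. Given those coordinates, there are only countably many atoms. Apply Fubini's theorem and the Lebesgue density theorem to the corresponding level sets. For almost every $z\in Y$ and all but finitely many edges $i$, we find that $\phi$ is *approximately constant in $z_i$ at $z$*. By this we mean that, when only $z_i$ varies, $\phi$ keeps the value $\phi(z)$ on a set of density $1$ at $z_i$.

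For a vertex $u$, put $F_u(z)=\phi(z)+h_z(u)$. Given $z\in Y$, orient an edge $i$ of $T$ toward its endpoint $u$ if $F_u$ is approximately constant in $z_i$ at $z$. The functions of the two endpoints differ by $\pm z_i$, so each edge gets at most one orientation. If $u$ is the endpoint nearer to $o$, then $h_z(u)$ does not depend on $z_i$. Hence all but finitely many edges are oriented toward $o$.

Let $\sigma(z)$ be the set of vertices with no outgoing edge. It is finite. It is also nonempty, since a path that follows the orientations can neither backtrack nor go to infinity.

By (5.1), we have $F_{v^{-1}u}(\theta_vz)=F_u(z)$ on $Y_v$. For almost every $z\in Y_v$, the set $Y_v$ has density $1$ at $z$ in each edge coordinate, and $\theta_v$ only permutes these coordinates and changes some signs. So $z$ and $\theta_vz$ give the same partial orientation to their class. It follows that all vertices of a component $C$ of $G$ determine the same finite nonempty subset $\sigma(C)$ of their $\widehat R$-class.

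Let every vertex of $C$ distribute unit mass equally over $\sigma(C)$. The left side of (2.1) is at most $1$. On the other hand, $C$ is infinite because $G$ is expanding, and by (5.1) its weights differ by factors of at most $e^{2c}$. So the sum on the right side of (2.1) is infinite at every point of every $\sigma(C)$. These points form a set of positive measure, since its saturation contains $Y$. This contradiction proves the theorem. □

COROLLARY 5.4. *No Bernoulli extension of this relation contains the orbits of a free action of $\mathbb F_2$ that preserves an equivalent probability measure.*

PROOF. The orbit relation of a free probability-preserving action of a nonamenable group is nonamenable. □

REMARK 5.5. Theorem 5.3 uses the independence of the labels, and it fails for other extensions. Let $(x,t)\sim(y,t+h(x,y)\bmod1)$ on $X\times[0,1)$. This extension contains the restriction of $\widetilde R$ to a slab, which preserves a finite measure and is nonamenable by Lemma 3.1.

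**REFERENCES**

[1] Arano, Y., Isono, Y. and Marrakchi, A. (2021). Ergodic theory of affine isometric actions on Hilbert spaces. *Geom. Funct. Anal.* **31**.

[2] Bowen, L. (2019). Finitary random interlacements and the Gaboriau–Lyons problem. *Geom. Funct. Anal.* **29**.

[3] Bowen, L., Hoff, D. and Ioana, A. (2018). Von Neumann's problem and extensions of non-amenable equivalence relations. *Groups Geom. Dyn.* **12**.

[4] Chen, R., Terlov, G. and Tserunyan, A. Nonamenable subforests of multi-ended quasi-pmp graphs. arXiv:2211.07908.

[5] Connes, A., Feldman, J. and Weiss, B. (1981). An amenable equivalence relation is generated by a single transformation. *Ergodic Theory Dynam. Systems* **1**.

[6] Feldman, J. and Moore, C. C. (1977). Ergodic equivalence relations, cohomology, and von Neumann algebras. I. *Trans. Amer. Math. Soc.* **234**.

[7] Gaboriau, D. and Lyons, R. (2009). A measurable-group-theoretic solution to von Neumann's problem. *Invent. Math.* **177**.

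[8] Gheysens, M. and Monod, N. (2017). Fixed points for bounded orbits in Hilbert spaces. *Ann. Sci. Éc. Norm. Supér.* **50**.

[9] Houdayer, C., Shlyakhtenko, D. and Vaes, S. (2019). Classification of a family of non-almost-periodic free Araki–Woods factors. *J. Eur. Math. Soc.* **21**.

[10] Jackson, S., Kechris, A. S. and Louveau, A. (2002). Countable Borel equivalence relations. *J. Math. Log.* **2**.

[11] Kaimanovich, V. A. (1997). Amenability, hyperfiniteness, and isoperimetric inequalities. *C. R. Acad. Sci. Paris Sér. I Math.* **325**.

[12] Kechris, A. S. and Miller, B. D. (2004). *Topics in Orbit Equivalence.* Lecture Notes in Math. **1852**. Springer.

[13] Lyons, R. and Peres, Y. (2016). *Probability on Trees and Networks.* Cambridge Univ. Press.

[14] Lyons, R. and Schramm, O. (1999). Indistinguishability of percolation clusters. *Ann. Probab.* **27**.

[15] Ozawa, N. (2006). A Kurosh-type theorem for type II₁ factors. *Int. Math. Res. Not.*

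[16] Pak, I. and Smirnova-Nagnibeda, T. (2000). On non-uniqueness of percolation on nonamenable Cayley graphs. *C. R. Acad. Sci. Paris Sér. I Math.* **330**.

[17] Tang, P. (2019). Heavy Bernoulli-percolation clusters are indistinguishable. *Ann. Probab.* **47**.

[18] Terlov, G. and Timár, Á. (2025). Weighted-amenability and percolation. Preprint.

[19] Timár, Á. (2006). Percolation on nonunimodular transitive graphs. *Ann. Probab.* **34**.

[20] Vaes, S. and Wahl, J. (2018). Bernoulli actions of type III₁ and $L^2$-cohomology. *Geom. Funct. Anal.* **28**.
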